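\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\head}[1]{\par\vspace{12pt}\noindent{\bf #1}}
\newcommand{\gap}{\par\vspace{12pt}}

\title{Integrability Theory without Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop the theory of the Slutsky matrix for a candidate of demand that need not be continuous. First, we show that Walras' law and the weak axiom alone imply that the Slutsky matrix exists almost everywhere. Second, a candidate of demand maximizes a utility function whose indirect utility is locally bi-Lipschitz in income if and only if it satisfies a mild form of the weak axiom, its Slutsky matrix is symmetric almost everywhere, and compensated income is locally Lipschitz in initial income. This class contains the demand of every increasing concave utility function. Third, we find the exact H\"older exponent at which demand determines preferences: a demand has at most one convex monotone preference with a locally $1/2$-H\"older utility function, whereas for every smaller exponent it may have a continuum of them. Finally, above the exponent $1/2$, the money-metric utility can be calculated from demand, and it is continuous under pointwise convergence of demand.
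\end{abstract}

\section{Introduction}
Demand can be observed, and utility cannot. Integrability theory asks which functions of prices and income arise from utility maximization, whether the preference is then unique, and how it can be calculated. The classical answer, due to Hurwicz and Uzawa (1971), uses the Slutsky matrix, and hence the derivatives of demand. Utility maximization, however, does not supply these derivatives. Even a concave utility function can generate a demand that jumps.

Hosoya (2022) extended the theory to locally Lipschitz demand. The Lipschitz condition plays two roles there. It provides the Slutsky matrix through Rademacher's theorem, and it excludes the example in Mas-Colell (1977) of different preferences with the same demand. Our purpose is to find what remains when this condition is dropped together with continuity.

We first show that no regularity is needed for the first role. Every function that satisfies Walras' law and the weak axiom has a Slutsky matrix at almost every budget. The matrix is negative semi-definite. If the function is rationalized by some weak order, then the matrix is symmetric, and it is the Hessian of the expenditure function of every such order (Theorem 1). The reason is geometric. After a change of variables, the weak axiom implies that the graph of demand is an intrinsic Lipschitz graph in the Heisenberg group, to which a theorem of Vittone (2022) applies.

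We then prove a converse. Suppose that one additional dollar at given prices is worth a bounded number of dollars after a compensated price change. Then the weak axiom and almost everywhere symmetry imply utility maximization (Theorem 2). Nothing is required of the substitution effects on the exceptional null set, although demand may jump there. The three conditions are also necessary for rationalization within a class that contains all increasing concave utility functions.

For the second role, we locate the threshold for uniqueness. Two utility functions that are H\"older continuous with exponent $1/2$ and generate the same demand rank the demanded bundles in the same way (Theorem 3). This fails for every smaller exponent (Example 1). If the exponent exceeds $1/2$, then the usual differential equation for compensated income has a unique solution, and this solution is stable under pointwise convergence of demand (Theorem 4 and Corollary 1).

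Section 2 gives the definitions. Section 3 treats the existence of the Slutsky matrix, and Section 4 treats integrability, uniqueness, and continuity. Section 5 discusses related work and open problems, and Section 6 concludes. The proofs are in Section 7.

\section{Notation and Definitions}
Fix $n\ge 2$, and let $\Omega=\R^n_+$. A {\bf budget} is a pair $(p,m)\in\R^n_{++}\times\R_{++}$. A {\bf candidate of demand} (CoD) is any function $f$ from budgets to $\Omega$ that satisfies Walras' law, $p\cdot f(p,m)=m$. We assume neither continuity nor measurability. Every CoD is locally bounded. We say that $f$ satisfies (W) if there are no budgets $(p,m)$ and $(q,w)$ such that
\[p\cdot f(q,w)<m\quad\mbox{and}\quad q\cdot f(p,m)<w.\]
This is implied by the weak axiom of revealed preference.

A weak order $\succsim$ on $\Omega$ {\bf rationalizes} $f$ if $f(p,m)\succsim y$ whenever $p\cdot y\le m$, and $f(p,m)\succ y$ whenever $p\cdot y<m$. This holds if $f(p,m)$ is always the unique best affordable bundle, in which case $f$ is the {\bf demand function} of $\succsim$. It also holds if $f$ is any selection from the demand correspondence of a locally nonsatiated weak order. We use the same words for a utility function $u:\Omega\to\R$ that represents $\succsim$. The {\bf expenditure function} of $\succsim$ at $x$ is $E^x(q)=\inf\{q\cdot y\mid y\succsim x\}$.

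Suppose that $u$ rationalizes $f$, and let $v(p,m)=u(f(p,m))$ be the indirect utility. For $0<\alpha\le1$, we call $u$ {\bf $\alpha$-regular} if on every compact set of budgets there is $C>0$ such that
\[|v(p,m)-v(p,m')|\le C|m-m'|^{\alpha}.\]
We call $u$ {\bf strongly regular} if this holds with $\alpha=1$, and also $|m-m'|\le C|v(p,m)-v(p,m')|$.

Because $v(p,m')\ge u((m'/m)f(p,m))$, a function $u$ that is locally $\alpha$-H\"older on $\Omega$ is $\alpha$-regular. H\"older continuity on compact subsets of $\R^n_{++}$ suffices if $f$ is continuous with values in $\R^n_{++}$. A concave $u$ that rationalizes $f$ is strongly regular.\footnote{In this case $v(p,\cdot)$ is concave and strictly increasing. Its slopes on $[\nu^{-1},\nu]$ lie between those of the chords over $[(2\nu)^{-1},\nu^{-1}]$ and $[\nu,2\nu]$. These are positive, and they are continuous in $p$ by Lemma 2 below.}

Let $x=f(p,m)$. We call an $n\times n$ matrix $S$ the {\bf Slutsky matrix} of $f$ at $(p,m)$, and write $S=S_f(p,m)$, if
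\begin{equation}\label{slutsky}
f(q,w)=x+S(q-p)+o\left(\|q-p\|+|w-q\cdot x|^{1/2}\right)
\end{equation}
as $(q,w)\to(p,m)$. In particular, $S$ is the derivative at $p$ of the compensated demand $q\mapsto f(q,q\cdot x)$, which is the original meaning of the substitution effect. The form of the remainder says that a second-order error in the compensation does not matter. If $f$ is differentiable at $(p,m)$, then (\ref{slutsky}) holds with the familiar matrix $S=D_pf+D_mf\,f^T$. We say that $f$ satisfies (S) if $S_f$ exists and is symmetric almost everywhere.

Let $F(p,m)$ be the convex hull of all limits of $f(p^k,m^k)$ with $(p^k,m^k)\to(p,m)$. The correspondence $F$ has a closed graph and compact convex values, and $F(p,m)=\{f(p,m)\}$ wherever $f$ is continuous. A {\bf compensated path} from $p$ to $q$ is a Lipschitz function $c:[0,1]\to\R_{++}$ such that
\begin{equation}\label{path}
\dot c(t)\in F((1-t)p+tq,c(t))\cdot(q-p)
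\end{equation}
for almost every $t$. For continuous $f$, this is the differential equation used by Hosoya (2022). A compensated path exists for every initial value.\footnote{Local existence is standard; see Section 2.1 of Aubin and Cellina (1984). Walras' law gives $|\dot c|\le Cc$, with $C$ locally uniform in $(p,q)$. Hence a solution stays in a compact subset of $\R_{++}$ and extends to $[0,1]$.}

Finally, $f$ satisfies {\bf Lipschitz compensation} (LC) if for every $\nu>1$ there is $L>0$ such that
\[|c_1(1)-c_2(1)|\le L|c_1(0)-c_2(0)|\]
whenever $p,q\in[\nu^{-1},\nu]^n$ and $c_1,c_2$ are compensated paths from $p$ to $q$ with initial values in $[\nu^{-1},\nu]$. Under (LC), we write $T_{pq}(m)$ for the value $c(1)$ when $c(0)=m$. By Gronwall's inequality, (LC) holds if $f$ is continuous and locally Lipschitz in income. However, (LC) restricts only the income effect accumulated along a path, and it allows $f$ to jump.

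\section{Preliminary Result: Existence of the Slutsky Matrix}
We begin with the necessity of the Slutsky conditions.

\head{Theorem 1}. Suppose that $f$ is a CoD that satisfies (W). Then, $S_f(p,m)$ exists at almost every budget. At every budget where $S=S_f(p,m)$ exists, the following hold.
\begin{enumerate}[1.]
\item $S$ is negative semi-definite, $p^TS=0$, and $Sp=0$.
\item If a weak order $\succsim$ rationalizes $f$, then $S$ is symmetric, and for $x=f(p,m)$,
\[E^x(q)=q\cdot x+\tfrac12(q-p)\cdot S(q-p)+o(\|q-p\|^2).\]
\end{enumerate}

Every rationalizable CoD satisfies (W). Hence the demand function of any weak order has a symmetric and negative semi-definite Slutsky matrix almost everywhere, provided only that it satisfies Walras' law. Statement 2 also shows that, even when many preferences generate the same demand, they agree to second order on the welfare effect of a price change at almost every budget.

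Even for rationalizable $f$, Theorem 1 does not follow from Alexandrov's theorem on concave functions. That theorem gives a null set of exceptional prices for each utility level. Income need not depend on the utility level in an absolutely continuous way, so Fubini's theorem does not show that the union of these sets is null. Under (W) alone, there is no expenditure function to start from.

\section{Main Results: Integrability, Uniqueness, and Continuity}
Our integrability theorem is as follows.

\head{Theorem 2}. For any CoD $f$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $f$ satisfies (W), (S), and (LC).
\item $f$ is rationalized by a strongly regular utility function.
\end{enumerate}
Suppose that they hold. Fix $\bar p\in\R^n_{++}$, and define $u_{f,\bar p}(0)=0$ and
\[u_{f,\bar p}(x)=\inf_{q\in\R^n_{++}}T_{q\bar p}(q\cdot x)\qquad(x\neq0).\]
Then, $u_{f,\bar p}$ is upper semi-continuous, quasi-concave, and nondecreasing. It rationalizes $f$, and $u_{f,\bar p}(f(p,m))=T_{p\bar p}(m)$. Moreover, $f(p,m)$ is its only maximizer on the budget set wherever $f$ is continuous, and hence almost everywhere.

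\gap
Thus, among CoDs that satisfy (LC), rationalizability is equivalent to (W) and (S). We cannot replace (W) by negative semi-definiteness almost everywhere. For example, let $n=2$, and let the budget share of good 1 be $2/3$ if $p_1>p_2$ and $1/3$ otherwise. This CoD is locally Cobb--Douglas almost everywhere, but it violates (W). The point of Theorem 2 is that, given (W) and (LC), a failure of {\em symmetry} cannot hide in a null set in this way.

We turn to uniqueness, for which much less than strong regularity is needed.

\head{Theorem 3}. Suppose that $u$ and $u'$ rationalize the same CoD $f$ and are both $1/2$-regular. Then, they represent the same order on the range of $f$. If both are upper semi-continuous, quasi-concave, and nondecreasing, then they represent the same order on $\Omega$.

\gap
The exponent $1/2$ cannot be lowered.

\head{Example 1}. Let $0<\alpha<1/2$. We construct continuous functions $u_\lambda:\Omega\to\R$, $\lambda\ge0$, that represent pairwise different orders and have the same continuous demand function. Each $u_\lambda$ is $\alpha$-regular, and is strictly increasing and strictly quasi-concave on $\R^n_{++}$. Moreover, $u_0$ is $1/2$-regular.

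Let $\kappa=2^{-1/\alpha}<1/4$. Form a Cantor set in $[0,1]$ by repeatedly keeping the two end pieces of relative length $\kappa$, and let $K$ be the union of its integer translates. Let $\Psi$ be the associated Cantor function, extended by $\Psi(y+1)=\Psi(y)+1$. It is locally $\alpha$-H\"older. Define
\[h(y)=\tfrac14\,\mathrm{dist}(y,K)^{1/2},\qquad G_\lambda(y)=\int_0^y\frac{d\tau}{h(\tau)}+\lambda\Psi(y).\]
The integral of $1/h$ over an interval of length $\delta$ inside a gap of $K$ is $O(\sqrt\delta)$. Because $2\sqrt\kappa<1$, its integral over an interval of the $k$-th stage is $O(\kappa^{k/2})$. An interval of length at most $\kappa^k$ meets at most three intervals of that stage. Hence $G_0$ is locally $1/2$-H\"older, and $G_\lambda$ is locally $\alpha$-H\"older.

Let $Y=G_\lambda^{-1}$. Because $K$ is null and $h=0$ on $K$, we have $h\,dG_\lambda=dy$, and so $Y'=h\circ Y\in[0,1/4]$. Because $|h'|=1/(32h)$ almost everywhere and $h=0$ on $K$, we have $|h(y)-h(y')|\le|G_\lambda(y)-G_\lambda(y')|/32$. Thus $Y'$ is Lipschitz with constant $1/32$.

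For $x\in\R^n_{++}$, let $y(x)=\frac12\sum_i\log x_i$ and $\theta(x)=\log(x_1/x_2)$, and define
\[u_\lambda(x)=\exp\big(G_\lambda(y(x))-\theta(x)\big).\]
Set $u_\lambda=0$ on the boundary of $\Omega$. Because $G_\lambda(y)\le4y$ for $y\le0$, this function is continuous. The sign of $\log u_\lambda(x)-s$ is that of $H_s(x)=y(x)-Y(s+\theta(x))$. The function $H_s$ is continuously differentiable and strictly increasing. Along a line with direction $w\neq0$, with $a_i=w_i/x_i$, its derivative is locally Lipschitz and its second derivative is almost everywhere at most
\[-\tfrac12\|a\|^2+\tfrac1{32}(a_1-a_2)^2+\tfrac14a_1^2<0.\]
Hence $H_s$ is strictly concave. It follows that $u_\lambda$ has a continuous demand function with values in $\R^n_{++}$, and that it has the asserted regularity.

A bundle $x$ is demanded at $(p,m)$ if and only if $p\cdot x=m$ and $p$ is proportional to $\nabla H_s(x)$ for $s=\log u_\lambda(x)$. The latter means that $(p_1x_1,\dots,p_nx_n)$ is proportional to
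\[\left(\tfrac12-h(y(x)),\ \tfrac12+h(y(x)),\ \tfrac12,\ \dots,\ \tfrac12\right).\]
This condition does not involve $\lambda$. However, a bundle with $y(x)=1$ is indifferent to $(1,\dots,1)$ if and only if $\theta(x)=G_0(1)+\lambda$. Hence the orders are different.

\gap
Above the threshold, the utility can be calculated from (\ref{path}), and the calculation is stable.

\head{Theorem 4}. Suppose that a CoD $f$ is rationalized by an $\alpha$-regular utility function for some $\alpha>1/2$. Let $(p,m)$ be a budget, $x=f(p,m)$, and $q\in\R^n_{++}$.
\begin{enumerate}[1.]
\item There is exactly one compensated path $c$ from $p$ to $q$ with $c(0)=m$, and $c(1)=E^x(q)$ for every weak order that rationalizes $f$.
\item Let $(f^k)$ be CoDs that satisfy (W) and converge to $f$ at each point of a dense set of budgets. Let $c^k$ be any compensated path of $f^k$ from $p^k$ to $q^k$, where $(p^k,q^k,c^k(0))\to(p,q,m)$. Then, $c^k(1)\to c(1)$.
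\end{enumerate}

The estimates $f^k$ need not be continuous or rationalizable. Statement 1 fails for $\alpha=1/2$, because the orders in Example 1 have different expenditure functions.

\head{Corollary 1}. Suppose that $f$ and all $f^k$ satisfy (W), (S), and (LC), and that $f^k\to f$ pointwise. If the range of $f$ includes $\R^n_{++}$ and $u_{f,\bar p}$ is continuous there, then $u_{f^k,\bar p}\to u_{f,\bar p}$ uniformly on every compact subset of $\R^n_{++}$.

\section{Discussion}
\subsection{Comparison with Related Literature}
The closest result to Theorem 1 is that of Rader (1973), who obtained the Slutsky equation at almost all prices when utility is concave and demand satisfies a Lipschitz condition in income. For differentiable demand, Kihlstrom et al.\ (1976) related the weak axiom to negative semi-definiteness, and Shafer (1977) related asymmetry to revealed preference cycles. Without income effects, (W) reduces to monotonicity, and the existence claim of Theorem 1 reduces to Mignot's (1976) theorem. That theorem can be deduced from Rademacher's theorem by Minty's (1962) change of variables; see Alberti and Ambrosio (1999). We follow this plan. Our contribution is to extend the change of variables to income and to recognize the resulting inequality. The deep analytic ingredient is Vittone's (2022) Rademacher theorem in Heisenberg groups, which we cite.

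Hurwicz and Uzawa (1971) proved integrability for differentiable CoDs with bounded income derivatives. Hosoya (2017, 2022) treated continuously differentiable and locally Lipschitz CoDs, and his demand functions satisfy (i) of Theorem 2. On the range of $f$, our $u_{f,\bar p}$ is his utility function. Berger and Meyers (1966) studied the underlying system of equations with generalized derivatives. These results all bound the variation of $f$ in income, and so they do not cover general concave utility functions. Richter (1966), Reny (2015), and De Pascale and Pegon (2026) need no regularity, but their axioms exclude revealed preference cycles of every length. Theorem 2 assumes the absence only of cycles of length two. For monotone maps, the fact that the singular part of the derivative carries no asymmetry is known; see again Alberti and Ambrosio (1999).

Mas-Colell (1977) presented an example of non-uniqueness due to Shapley, and proved uniqueness for a class of preferences that he called lipschitzian. Hosoya (2020, 2022) proved uniqueness under Lipschitz conditions on demand. Further examples of non-uniqueness appear in Crouzeix et al.\ (2016) and De Pascale and Pegon (2026). We know of no earlier H\"older threshold. Example 1 uses the classical device of letting a flow spend time on a Cantor set (Beck 1973).

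Statement 1 of Theorem 4 refines the chain argument of Houthakker (1950). Statement 2 is in the spirit of Mas-Colell (1978). Corollary 1 contains Theorem 2 of Hosoya (2022), since his C axiom implies the continuity of $u_{f,\bar p}$ on $\R^n_{++}$ (his Lemma 4). It needs only pointwise convergence, and it places no continuity condition, range condition, or C axiom on the estimates.

\subsection{Several Open Problems}
Theorem 2 does not decide whether a CoD that violates (LC) is rationalizable. In particular, we have no Slutsky characterization of the $\alpha$-regular class for $1/2\le\alpha<1$. Second, at $\alpha=1/2$ the preference is unique within its class, but we have no procedure that selects it from the solutions to (\ref{path}). Third, a proof of Theorem 1 that avoids Vittone's theorem would be useful.

\section{Conclusion}
The weak axiom by itself provides a Slutsky matrix almost everywhere. When compensated income is Lipschitz in initial income, the symmetry of this matrix is exactly what must be added to obtain utility maximization, whether or not demand is continuous. Demand identifies the preference among those with H\"older exponent $1/2$, and no smaller exponent suffices. Above that exponent, any pointwise convergent estimate of demand that obeys the weak axiom yields a convergent estimate of the money-metric utility.

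\section{Proofs}
The letter $C$ denotes constants that may change from line to line.

\subsection{Mathematical Preliminaries}
The first fact collects standard properties of the Moreau envelope; see Section 31 of Rockafellar (1970).

\head{Fact 1}. Let $c:[0,1]\to\R$ be concave with Lipschitz constant $L$. Define its {\bf envelope} on $\R$ by
\[\gamma(z)=\max_{0\le t\le1}\left\{c(t)-\tfrac12(t-z)^2\right\}.\]
The maximizer $t(z)$ is unique. It equals $0$ for $z\le-L$ and $1$ for $z\ge1+L$. Both $t(z)$ and $\xi(z)=t(z)-z$ are $1$-Lipschitz, $\dot\gamma(z)=\xi(z)$, and $\xi(z)$ is a supergradient of $c$ at $t(z)$ relative to $[0,1]$. If $\delta_1\le c_1-c_2\le\delta_2$ for constants $\delta_1,\delta_2$, then the envelopes satisfy the same inequalities.

\head{Fact 2} (Vittone 2022, Theorems 1.1 and 1.5). Let $A\subset\R^k\times\R$ and $\phi:A\to\R^k$. For $\zeta=(z,s)$ and $\zeta'=(z',s')$, let
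\[\delta(\zeta,\zeta')=\|z'-z\|+|s'-s-\phi(\zeta)\cdot(z'-z)|^{1/2}.\]
Suppose that $\|\phi(\zeta')-\phi(\zeta)\|\le L\delta(\zeta,\zeta')$ for all $\zeta,\zeta'\in A$. Then, $\phi$ has an extension to $\R^{k+1}$ with the same property, for a larger $L$. For almost every $\zeta$, there is a matrix $B$ such that the extension satisfies
\begin{equation}\label{vittone}
\phi(\zeta')=\phi(\zeta)+B(z'-z)+o(\delta(\zeta,\zeta'))\quad\mbox{as }\zeta'\to\zeta.
\end{equation}

\gap
To compare this with the original statement, write the Heisenberg group $\mathbb{H}^k$ as $\R^k\times\R\times\R^k$ with the product
\[(z,s,x)(z',s',x')=(z+z',\ s+s'+x\cdot z',\ x+x').\]
It is the product of the vertical subgroup $\{x=0\}$ and the horizontal subgroup $\{z=0,s=0\}$. The intrinsic graph of $\phi$ is its ordinary graph, and
\[(z,s,x)^{-1}(z',s',x')=(z'-z,\ s'-s-x\cdot(z'-z),\ x'-x).\]
Hence the hypothesis says that $\phi$ is intrinsic Lipschitz, and (\ref{vittone}) is intrinsic differentiability. The last formula also shows that $\delta$ is comparable to a metric, namely a left-invariant homogeneous distance between the corresponding points of the graph.

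For triples $P=(p,m,x)$ and $Q=(q,w,y)$ in $\R^k\times\R\times\R^k$, define
\[b(P,Q)=m+x\cdot(q-p)-w.\]
Then,
\begin{equation}\label{sum}
b(P,Q)+b(Q,P)=-(y-x)\cdot(q-p).
\end{equation}
We call a set of triples {\bf quasi-monotone} if $\max\{b(P,Q),b(Q,P)\}\ge0$ for all of its elements $P,Q$. On the graph of a CoD, $b(P,Q)=q\cdot x-w$. Thus (W) says that the graph of $f$ is quasi-monotone. This property passes to limits. Because $b(P,Q)$ is affine in $x$ and independent of $y$, it also survives when the values are replaced by their convex hulls. Hence, under (W), the graph of $F$ is quasi-monotone.

In the next two lemmas, $e=q-p$ and $p(t)=p+te$. Note that a restriction or reversal of a compensated path is, after a change of parameter, again a compensated path.

\head{Lemma 1}. Under (W), every compensated path is concave. If (LC) also holds, then $T_{pq}(m)$ is continuous in $(p,q,m)$. The map $T_{pq}$ is an increasing bijection of $\R_{++}$ with inverse $T_{qp}$, it is locally bi-Lipschitz, locally uniformly in $(p,q)$, and
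\begin{equation}\label{support}
T_{pq}(m)\le q\cdot x\quad\mbox{for all }x\in F(p,m).
\end{equation}

\head{Proof}. Let $c$ be a compensated path, $t_0\in[0,1]$, $m\ge c(t_0)$, and $x\in F(p(t_0),m)$. Put $\varphi(t)=c(t)-p(t)\cdot x$. If $\varphi(t)>0$, then quasi-monotonicity gives $p(t_0)\cdot y\ge m$ for all $y\in F(p(t),c(t))$. For almost every such $t$, this yields $\varphi(t)\ge(t-t_0)\dot\varphi(t)$. Thus, on every interval where $\varphi>0$, the ratio $\varphi(t)/|t-t_0|$ is nonincreasing in $|t-t_0|$.

Suppose that either $\varphi(t_0)<0$, or $\varphi(t_0)=\dot\varphi(t_0)=0$. On a maximal interval where $\varphi>0$, the ratio would tend to $0$ at the end nearer to $t_0$, which is impossible. Hence $\varphi\le0$. The second case shows that $c$ lies below its tangent at almost every $t_0$, and so $c$ is concave.

Assume (LC). Then, paths are unique and do not cross, and applying (LC) in both directions gives the claims on $T_{pq}$. Consider paths whose data $(p,q,m)$ converge. A subsequence converges uniformly, and by concavity its derivatives converge almost everywhere. Because $F$ has a closed graph, the limit is a compensated path. By uniqueness, $T$ is continuous. Finally, the first case above, with $t_0=0$, gives $T_{pq}(m')\le q\cdot x$ for $m'<m$. Letting $m'\uparrow m$, we obtain (\ref{support}). $\blacksquare$

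\head{Lemma 2}. Suppose that $u$ rationalizes $f$ and that $v$ is continuous in $m$. Then, $v$ is continuous and is strictly increasing in $m$, and the range $J$ of $v(p,\cdot)$ does not depend on $p$. Let $E(p,\cdot):J\to\R_{++}$ be the inverse function. Then, $E$ is continuous, is concave in $p$, and its superdifferential is
\begin{equation}\label{shephard}
\partial_pE(p,s)=F(p,E(p,s)).
\end{equation}
If $u$ is $\alpha$-regular for some $\alpha>1/2$, then every compensated path satisfies $c(t)=E(p(t),v(p,c(0)))$.

\head{Proof}. Strict monotonicity follows from the definition of rationalization. If $q\le\lambda p$, then $v(p,m)\le v(q,\lambda m)$. This gives the claim on $J$ and the continuity of $v$, and hence of $E$.

Let $x=f(p,E(p,s))$. Then $q\cdot x\ge E(q,s)$ for all $q$, since otherwise $s=u(x)<v(q,E(q,s))=s$. Equality holds at $q=p$. Hence $E(\cdot,s)$ is concave, with supergradient $x$ at $p$. Taking limits and convex combinations gives the inclusion $\supset$ in (\ref{shephard}). Conversely, the superdifferential is the convex hull of the limits of gradients (Rockafellar 1970, Theorem 25.6), and these gradients are values of $f$.

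For the last claim, let $s(t)=v(p(t),c(t))$, and let $t,t'$ be points at which (\ref{path}) holds. By (\ref{shephard}) and the concavity of $c$,
\[E(p(t'),s(t))\le c(t)+\dot c(t)(t'-t)\le c(t')+|\dot c(t)-\dot c(t')||t'-t|.\]
The same holds with $t$ and $t'$ exchanged, and thus
\[|s(t)-s(t')|\le C\left(|\dot c(t)-\dot c(t')||t'-t|\right)^\alpha.\]
Divide the interval between $t$ and $t'$ by such points into $N$ pieces of length at most $2/N$. Because $\dot c$ is monotone and bounded, H\"older's inequality gives $|s(t)-s(t')|\le CN^{1-2\alpha}$. Letting $N\to\infty$, we see that the continuous function $s$ is constant. $\blacksquare$

\subsection{Proof of Theorem 1}
We prove the existence claim without Walras' law, because it is needed in this form later.

\head{Lemma 3}. Let $O\subset\R^k\times\R$ be open, and let $g:O\to\R^k$ be locally bounded with a quasi-monotone graph. For almost every $(p,m)\in O$, there is a matrix $S$ such that, with $P=(p,m,g(p,m))$ and $Q=(q,w,g(q,w))$,
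\[g(q,w)=g(p,m)+S(q-p)+o\left(\|q-p\|+|b(P,Q)|^{1/2}\right)\]
as $(q,w)\to(p,m)$.

\head{Proof}. Define $G$ from $g$ as $F$ was defined from $f$. Its graph is quasi-monotone. Consider the bijection
\[M(p,m,x)=\left(p-x,\ m-\tfrac12\|x\|^2,\ x\right).\]
For arbitrary triples $P=(p,m,x)$ and $Q=(q,w,y)$, a direct calculation gives
\begin{equation}\label{minty}
b(MP,MQ)=b(P,Q)+\tfrac12\|y-x\|^2.
\end{equation}
Let $P,Q$ belong to the graph of $G$, and write $MP=(z,s,x)$ and $MQ=(z',s',y)$. By (\ref{minty}) and (\ref{sum}),
\begin{align*}
\tfrac12\|y-x\|^2&\le\max\{b(MP,MQ),b(MQ,MP)\}\\
&\le|b(MP,MQ)|+\|y-x\|\|z'-z\|.
\end{align*}
Therefore,
\[\|y-x\|\le2\left(\|z'-z\|+|s'-s-x\cdot(z'-z)|^{1/2}\right).\]
Thus $M$ maps the graph of $G$ onto the graph of a function $\phi$ to which Fact 2 applies. Extend $\phi$ to $\R^{k+1}$, and define
\[\pi(z,s)=\left(z+\phi(z,s),\ s+\tfrac12\|\phi(z,s)\|^2\right).\]
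Let $N_0$ be the null set on which (\ref{vittone}) fails, and let $N_1$ be the set on which it holds and $I+B$ is singular.

We claim that $\pi(N_0\cup N_1)$ is null. The ball $\{\zeta'\mid\delta(\zeta,\zeta')\le r\}$ has Lebesgue measure equal to a constant times $r^{k+2}$. Let $(p,m)=\pi(\zeta)$ and $x=\phi(\zeta)$. By (\ref{minty}), the image of the ball under $\pi$ lies in
\[\{(q,w)\mid\|q-p\|\le Cr,\ |m+x\cdot(q-p)-w|\le Cr^2\},\]
and so has measure at most $Cr^{k+2}$. If $\zeta\in N_1$, then $q-p$ also lies within $o(r)$ of the range of $I+B$, and the measure is $o(r^{k+2})$. Now apply the $5r$-covering lemma in the metric comparable to $\delta$, using small balls inside a bounded open set $U$. The outer measure of $\pi(U)$ is at most $C|U|$, and that of $\pi(N_1\cap U)$ is at most $\varepsilon|U|$ for every $\varepsilon>0$. The claim follows.

Let $(p,m)\in O\setminus\pi(N_0\cup N_1)$ and $x=g(p,m)$. The point $\zeta=(p-x,m-\frac12\|x\|^2)$ satisfies $\pi(\zeta)=(p,m)$. Hence (\ref{vittone}) holds at $\zeta$, and $I+B$ is invertible. As $Q=(q,w,y)$ tends to $P=(p,m,x)$ in the graph of $G$, (\ref{vittone}) and (\ref{minty}) give
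\[(I+B)(y-x)=B(q-p)+o\left(\|q-p\|+\|y-x\|+|b(P,Q)|^{1/2}\right).\]
With $S=(I+B)^{-1}B$, it follows that
\[y-x=S(q-p)+o\left(\|q-p\|+|b(P,Q)|^{1/2}\right).\]
Taking $(q,w)=(p,m)$, we see that $x$ is an isolated point of the convex set $G(p,m)$. Hence $G(p,m)=\{x\}$, and $g$ is continuous at $(p,m)$. Therefore, the expansion applies to $y=g(q,w)$ as $(q,w)\to(p,m)$. $\blacksquare$

\gap
Lemma 3 with $g=f$ shows that $S_f$ exists almost everywhere. Suppose now that $S=S_f(p,m)$ exists, and let $x=f(p,m)$. For $(d,a)\in\R^n\times\R$ and small $t>0$, let $x_t(d,a)$ be the value of $f$ at the budget
\[\left(p+td,\ (p+td)\cdot x+t^2a\right).\]
By (\ref{slutsky}), $x_t(d,a)=x+tSd+o(t)$, uniformly for bounded $(d,a)$. By Walras' law,
\begin{equation}\label{cost}
(p+td)\cdot\big(x_t(d',a')-x_t(d,a)\big)=t^2\big[a'-a+(d-d')\cdot Sd'\big]+o(t^2).
\end{equation}
Given $d_0,\dots,d_N$ and $\varepsilon>0$, choose numbers $a_j$ such that
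\[a_{j+1}=a_j+(d_{j+1}-d_j)\cdot Sd_j+\varepsilon.\]
By (\ref{cost}), for small $t$, the bundle $x_t(d_j,a_j)$ costs strictly less than income at the budget where $x_t(d_{j+1},a_{j+1})$ is chosen. Suppose that $d_N=d_0$ and that $\Sigma=\sum_j(d_{j+1}-d_j)\cdot Sd_j$ is negative. Then $\varepsilon=-\Sigma/N$ gives $a_N=a_0$, and we obtain a cycle of such strict comparisons.

For the polygon $0,d,0$, we have $\Sigma=-d\cdot Sd$. Hence (W) implies that $S$ is negative semi-definite. Walras' law gives $(p+td)\cdot(x_t(d,0)-x)=0$, and so $p^TS=0$. Then $p$ maximizes the form $d\cdot Sd$, so that $(S+S^T)p=0$ and $Sp=0$.

If $\succsim$ rationalizes $f$, then $\Sigma\ge0$ for every closed polygon. Passing to the limit, the line integral of the vector field $d\mapsto Sd$ around every circle is nonnegative for both orientations. Hence it vanishes, and $S$ is symmetric.

Finally, let $\|d\|=1$ and $\varepsilon=N^{-2}$. With $d_j=(j/N)d$ and $a_0=0$, we obtain $x_t(d,a^+)\succ x$, where $a^+=a_N$. With $d_j=(1-j/N)d$ and $a_N=0$, we obtain $x\succ x_t(d,a^-)$, where $a^-=a_0$. In both cases $a^\pm=\frac12d\cdot Sd+O(1/N)$. Hence,
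\[t^2a^-\le E^x(p+td)-(p+td)\cdot x\le t^2a^+\]
for all $t$ below a bound that depends on $N$ but not on $d$. Since $N$ is arbitrary, the expansion of $E^x$ follows. $\blacksquare$

\subsection{Proof of Theorem 2}
Suppose that (ii) holds. Then (W) is immediate, and (S) follows from Theorem 1. By Lemma 2, $c(1)=E(q,v(p,c(0)))$, which gives (LC).

Suppose that (i) holds, and write $\tau_e(p,m)=(p+e,T_{p,p+e}(m))$. The main task is to prove that $\tau_e$ and $\tau_d$ commute. Fix $e,d\in\R^n$, and let $U=\{p\in\R^n_{++}\mid p+e\in\R^n_{++}\}$. We divide the proof into seven steps. In Steps 1 and 2, we smooth the compensated paths in the direction $e$. In Steps 3--5, we compare paths that start at $p$ and at $p+rd$ for small $r>0$.

For $(p,a)\in U\times\R_{++}$, let $\gamma(z;p,a)$ be the envelope of the concave function $c(t)=T_{p,p+te}(a)$. Let $t$ and $\xi=t-z$ be as in Fact 1; they are continuous in $(z,p,a)$. The one-sided derivatives of $c$ at $t$ belong to the interval $F(p+te,c(t))\cdot e$. Hence there is $x\in F(p+te,c(t))$ such that
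\begin{equation}\label{select}
(\xi-e\cdot x)(t'-t)\ge0\quad\mbox{for all }t'\in[0,1].
\end{equation}
In particular, $\xi=e\cdot x$ if $0<t<1$. The set of such $x$ is compact and has a closed graph. We take its lexicographically largest element, which is a Borel function of $(z,p,a)$.

By Lemma 1 and Fact 1, $\gamma$ is continuous, and it is increasing and locally bi-Lipschitz in $a$, locally uniformly in $(z,p)$. Thus $(z,p,a)\mapsto(z,p,\gamma(z;p,a))$ is a homeomorphism onto an open set $O\subset\R^{1+n}\times\R$, and it preserves null sets in both directions. For $(z,p,\mu)\in O$, we call the corresponding $a=\Lambda(z,p,\mu)$ the {\bf label}, and define
\[g(z,p,\mu)=(\xi,x),\qquad\eta(z,p,\mu)=d\cdot x.\]
We regard $(z,p)$ as the price variable and $\mu$ as income, and identify a point $P$ of $O$ with its triple in the graph of $g$. Let $\hat P=(p+te,c(t),x)$ be the underlying triple in the graph of $F$.

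\head{Step 1}. For all $P,P'\in O$,
\begin{equation}\label{strong}
\max\{b(P,P'),b(P',P)\}\ge\tfrac12(\xi'-\xi)^2.
\end{equation}

\head{Proof of Step 1}. Because $z=t-\xi$ and $\mu=c(t)-\xi^2/2$, we have
\begin{equation}\label{lift}
b(P,P')=b(\hat P,\hat P')+(\xi-e\cdot x)(t'-t)+\tfrac12(\xi'-\xi)^2.
\end{equation}
The claim follows from (\ref{select}) and the quasi-monotonicity of the graph of $F$. $\blacksquare$

\gap
Write $\Delta z=z'-z$, and similarly for the other variables. By Step 1 and Lemma 3, for almost every $P\in O$ there are a number $A$, vectors $D,H$, and a matrix $B$ such that
\begin{equation}\label{expand}
\Delta\xi=A\Delta z+D\cdot\Delta p+o(\delta),\qquad\Delta x=H\Delta z+B\Delta p+o(\delta),
\end{equation}
where $\delta=|\Delta z|+\|\Delta p\|+|b(P,P')|^{1/2}$.

\head{Step 2}. $D=H$ almost everywhere.

\head{Proof of Step 2}. Given $\sigma,\kappa\in\R$ and $\omega\in\R^n$, take $P'$ with $\Delta z=\varepsilon\sigma$, $\Delta p=\varepsilon\omega$, and $b(P,P')=\kappa\varepsilon^2$. If $\kappa<\frac12(A\sigma+D\cdot\omega)^2$, then (\ref{strong}) forces $b(P',P)\ge\frac12(\Delta\xi)^2$ for small $\varepsilon$. Use (\ref{sum}), let $\varepsilon\to0$, and then let $\kappa$ increase to its bound. We obtain
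\[(A\sigma+D\cdot\omega)\sigma+(H\sigma+B\omega)\cdot\omega+(A\sigma+D\cdot\omega)^2\le0.\]
If $A=-1$, then for $\sigma=1$ this reads $(H-D)\cdot\omega+O(\|\omega\|^2)\le0$. Hence $D=H$.

Now consider the points with $A\neq-1$. Along a curve with fixed $(p,a)$, we have $b(P,P')=O(|\Delta z|^2)$. Thus (\ref{expand}) gives $\partial t/\partial z=1+A\neq0$, and in particular $0<t<1$.

Let $\mathcal N$ be a Borel null set outside which $S_f$ exists and is symmetric. By Lemma 1 and Fubini's theorem, for almost every $(p,a)$ the set of $t$ with $(p+te,c(t))\in\mathcal N$ is null. A Lipschitz function of one variable has derivative zero almost everywhere on the preimage of a null set. Therefore, at almost every $P$ with $A\neq-1$, the CoD $f$ has a symmetric Slutsky matrix $S$ at $(p+te,c(t))$.

At such a point, take $P'$ as above with $\kappa=0$. Then $\Delta t=\Delta z+\Delta\xi=O(\varepsilon)$, and $b(\hat P,\hat P')=O(\varepsilon^2)$ by (\ref{lift}). The expansion (\ref{slutsky}) extends to all elements of $F(q,w)$ by taking limits and convex combinations. Hence,
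\[\Delta x=S(\Delta p+e\Delta t)+o(\varepsilon),\qquad\Delta\xi=e\cdot\Delta x.\]
With $\omega=0$, we get $H=(1+A)Se$ and $A=e\cdot H$, so that $(1+A)(1-e\cdot Se)=1$. With $\sigma=0$, we get $(1-e\cdot Se)D=S^Te$. Thus $D=(1+A)S^Te=H$. $\blacksquare$

\gap
Fix a compact set $K\subset U\times\R_{++}$. Choose $Z$ so large that, for all $(p,a)$ in a compact neighborhood of $K$, we have $t=0$ at $z=-Z$ and $t=1$ at $z=Z$. Let $O_K\subset O$ be the image of $[-Z,Z]\times K$. Let $\psi\ge0$ be a smooth function with compact support in $O$ that equals $1$ on $O_K$. Redefine $\eta$ to be zero outside a compact neighborhood in $O$ of this support, so that $|\eta|\le C_0$ everywhere. Below, $r>0$ is small, and constants do not depend on $r$.

For $P=(z,p,\mu)$, let $\beta^\pm(P)$ be the Lebesgue measure of the set of $\mu'\in\R$ such that
\begin{equation}\label{both}
\mu'\le\mu\pm r\eta(z,p,\mu)\quad\mbox{and}\quad\mu\le\mu'\mp r\eta(z,p\pm rd,\mu').
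\end{equation}
These inequalities say that $b(P,P')\ge0$ and $b(P',P)\ge0$ for $P'=(z,p\pm rd,\mu')$. Put $\beta=\beta^++\beta^-+r^2$. Then $r^2\le\beta\le Cr$.

\head{Step 3}. Uniformly in $z\in[-Z,Z]$,
\[\int_K\beta(z,p,\gamma(z;p,a))\,dp\,da\le Cr^2.\]

\head{Proof of Step 3}. We treat $\beta^+$, the other sign being the same, and omit $z$. Let $I_1$ and $I_2$ be the indicators of the two inequalities in (\ref{both}). If $(p,\mu)$ lies in the support of $\psi$, then at least one of them equals $1$. This follows from (\ref{strong}) if $|\mu'-\mu|\le C_0r$, and it is obvious otherwise. Hence,
\[I_1I_2=(I_1-1_{\{\mu'\le\mu\}})+(I_2-1_{\{\mu<\mu'\}}).\]
Multiply by $\psi(p,\mu)$ and integrate over $(p,\mu,\mu')$. The left side gives $\int\psi\beta^+$. Integrating the first term on the right in $\mu'$ gives $r\int\psi\eta$. Integrating the second term in $\mu$ gives
\[\int_{\mu'}^{\mu'-r\eta(p+rd,\mu')}\psi(p,\mu)\,d\mu=-r(\psi\eta)(p+rd,\mu')+O(r^2),\]
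where the error vanishes outside a fixed bounded set. The integral of this over $(p,\mu')$ is $-r\int\psi\eta+O(r^2)$. Thus $\int\psi\beta^+=O(r^2)$. Since $\gamma$ is bi-Lipschitz in $a$, the claim follows. $\blacksquare$

\gap
For $(p,a)\in K$, write $\gamma(z),\eta(z),\beta(z)$ for the values along the curve $\gamma(\cdot;p,a)$, and define
\[\Phi(z)=\Lambda\big(z,\ p+rd,\ \gamma(z)+r\eta(z)\big),\qquad z\in[-Z,Z].\]
This is the label reached by one step of Slutsky compensation in the direction $d$. For small $r$, all labels used below stay in the chosen neighborhood of $K$.

\head{Step 4}. For all $(p,a)\in K$ and $z,z'\in[-Z,Z]$,
\begin{equation}\label{crude}
|\Phi(z')-\Phi(z)|\le C\big(\beta(z)+\beta(z')+(z'-z)^2\big).
\end{equation}
Moreover, for almost every $(z,p,a)\in[-Z,Z]\times K$ and every $L>0$,
\begin{equation}\label{fine}
\sup_{|z'-z|\le Lr}|\Phi(z')-\Phi(z)|=o(r^2)\quad\mbox{as }r\to0.
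\end{equation}

\head{Proof of Step 4}. Let $P=(z,p,\mu)\in O_K$. Because $\beta>\beta^\pm$, there are points $P^\pm=(z,p\pm rd,\mu^\pm)$ such that
\begin{equation}\label{pm}
0\le b(P,P^\pm)\le\beta(P),\qquad b(P^\pm,P)<0.
\end{equation}
By (\ref{strong}) and (\ref{sum}),
\[|\mu^\pm-\mu\mp r\eta|\le\beta,\qquad(\xi^\pm-\xi)^2\le2\beta,\qquad r\eta^+\ge r\eta-\beta,\qquad r\eta^-\le r\eta+\beta.\]
Let $P$ and $P'$ be the points of the curve over $z$ and $z'$. Put $h=z'-z$ and $\rho=\beta(z)+\beta(z')+h^2$. By Fact 1, $|\xi'-\xi|\le|h|$ and $\mu'=\mu+\xi h+O(h^2)$. Therefore,
\begin{align*}
b(P^-,P'^+)&=\mu^-+\xi^-h+2r\eta^--\mu'^+\le r(\eta-\eta')+C\rho,\\
b(P'^+,P^-)&=\mu'^+-\xi'^+h-2r\eta'^+-\mu^-\le r(\eta-\eta')+C\rho.
\end{align*}
One of the left sides is nonnegative, so $r(\eta'-\eta)\le C\rho$. Exchanging $z$ and $z'$, we get $r|\eta'-\eta|\le C\rho$.

Consider the curve $\gamma(\cdot;p+rd,a^+)$ through $P^+$. Its height at $z$ is $\mu+r\eta+O(\rho)$, and its height at $z'$ is
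\[\mu^++\xi^+h+O(h^2)=\mu'+r\eta'+O(\rho).\]
Hence both $\Phi(z)$ and $\Phi(z')$ are within $C\rho$ of $a^+$. This proves (\ref{crude}).

Next, suppose that (\ref{expand}) holds at $P$ with $D=H$, and let $\gamma^*=\gamma(\cdot;p+rd,\Phi(z))$. At the point of $\gamma^*$ over $z$, we have $b(P,\cdot)=0$, so the slope of $\gamma^*$ there is $\xi+O(r)$. Slopes are $1$-Lipschitz. Thus $b(P,\cdot)=O(r^2)$ at all points of $\gamma$ and $\gamma^*$ over $[z-Lr,z+Lr]$. By (\ref{expand}), uniformly on this interval,
\[\dot\gamma^*(z')-\dot\gamma(z')=rD\cdot d+o(r),\qquad\eta(z')-\eta(z)=(H\cdot d)(z'-z)+o(r).\]
Integrate the first relation, starting from $\gamma^*(z)-\gamma(z)=r\eta(z)$. Because $D=H$, we obtain $\gamma^*(z')=\gamma(z')+r\eta(z')+o(r^2)$. This proves (\ref{fine}). $\blacksquare$

\head{Step 5}. As $r\to0$,
\[\int_K\|\tau_e\tau_{rd}(p,a)-\tau_{rd}\tau_e(p,a)\|\,dp\,da=o(r).\]

\head{Proof of Step 5}. Fix $L>1$ and $\varepsilon>0$, and let $\ell=\sqrt\beta$, so that $r\le\ell\le C\sqrt r$. Call $(z,p,a)$ {\bf good} if $\ell(z)\le Lr$ and $|\Phi(z')-\Phi(z)|\le\varepsilon r^2$ whenever $|z'-z|\le3Lr$. The set $W$ of the remaining points of $[-Z,Z]\times K$ is a projection of a Borel set, and so is measurable. By Step 3, Chebyshev's inequality, and (\ref{fine}),
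\[\limsup_{r\to0}|W|\le C/L^2.\]

Fix $(p,a)\in K$. Divide $[-Z,Z]$ into the maximal closed dyadic subintervals $I$ that satisfy $\inf_I\ell\ge|I|$. For small $r$, the whole interval does not satisfy this condition. Thus the dyadic parent of each $I$ contains a point $z_I$ with $\ell(z_I)<2|I|$. In particular, $|I|>r/2$, and there are at most $C/r$ intervals.

Let $I,I'$ be adjacent, and let $I^*$ be the longer one. Both $z_I$ and $z_{I'}$ are within $3|I^*|$ of every point of $I^*$. If $I^*$ contains a good point, then $|I^*|\le Lr$, and
\[|\Phi(z_I)-\Phi(z_{I'})|\le2\varepsilon r^2.\]
Otherwise, we use (\ref{crude}) to obtain
\[|\Phi(z_I)-\Phi(z_{I'})|\le C|I^*|^2\le C\int_{I^*}\ell\,1_W\,dz.\]
The first interval $I$ satisfies $|I|\le\ell(-Z)$, so (\ref{crude}) gives $|\Phi(-Z)-\Phi(z_I)|\le C\beta(-Z)$. The last interval is treated in the same way. Each interval serves as $I^*$ at most twice. Summing, we get
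\[|\Phi(Z)-\Phi(-Z)|\le C\left(\varepsilon r+\beta(-Z)+\beta(Z)+\int_{-Z}^Z\ell\,1_W\,dz\right),\]
where $C$ does not depend on $L$ or $\varepsilon$. By Step 3 and the Cauchy--Schwarz inequality, the integral of the right side over $K$ is at most $C(\varepsilon r+r^2+r|W|^{1/2})$. Since $\varepsilon$ and $L$ are arbitrary,
\begin{equation}\label{total}
\int_K|\Phi(Z)-\Phi(-Z)|\,dp\,da=o(r).
\end{equation}

At $z=-Z$ we have $t=0$, and $\mu$ differs from income by a constant. Hence $\Phi(-Z)=a+r\eta(-Z)$, which is at least $T_{p,p+rd}(a)$ by (\ref{support}). On the other hand, (\ref{pm}) provides an income $w\ge\Phi(-Z)-\beta(-Z)$ and a bundle $y\in F(p+rd,w)$ with $p\cdot y<a$. By (\ref{support}), $T_{p+rd,p}(w)<a$, that is, $w<T_{p,p+rd}(a)$. Therefore,
\[|T_{p,p+rd}(a)-\Phi(-Z)|\le\beta(-Z).\]
At $z=Z$ we have $t=1$. With $m=T_{p,p+e}(a)$, the same argument gives
\[|T_{p+e,p+e+rd}(m)-m-r\eta(Z)|\le\beta(Z),\]
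and $m+r\eta(Z)=T_{p+rd,p+rd+e}(\Phi(Z))$ by the definition of $\Phi$. By (LC), the integrand in the statement is thus at most $C(|\Phi(Z)-\Phi(-Z)|+\beta(-Z)+\beta(Z))$. The claim follows from (\ref{total}) and Step 3. $\blacksquare$

\head{Step 6}. If $p,p+d\in U$, then $\tau_e\tau_d(p,a)=\tau_d\tau_e(p,a)$ for all $a>0$.

\head{Proof of Step 6}. Let $K_0$ be a small closed ball around $(p,a)$, and let $K\subset U\times\R_{++}$ be a compact set that contains $\tau_{\sigma d}(K_0)$ for all $\sigma\in[0,1]$. For $r=1/N$,
\[\tau_e\tau_d-\tau_d\tau_e=\sum_{j=0}^{N-1}\left[\tau_{(N-1-j)rd}(\tau_e\tau_{rd})\tau_{jrd}-\tau_{(N-1-j)rd}(\tau_{rd}\tau_e)\tau_{jrd}\right].\]
By Lemma 1, the outer maps are uniformly Lipschitz in income, and the inner maps carry Lebesgue measure on $K_0$ to measures on $K$ with uniformly bounded densities. By Step 5, the integral over $K_0$ of the norm of the left side is at most $CN\cdot o(1/N)$. Hence it is zero, and the claim follows by continuity. $\blacksquare$

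\head{Step 7}. The function $u_{f,\bar p}$ has the stated properties, and (ii) holds.

\head{Proof of Step 7}. Start from the budget $(\bar p,s)$, and move the prices to $p$ one coordinate at a time by the maps $\tau$. Let $E(p,s)$ be the final income. By Step 6, the order of the coordinates does not matter. Hence $E(\cdot,s)$ is a compensated path on every segment parallel to an axis. In particular, it is locally Lipschitz. By Lemma 1, $E$ is continuous, and it is locally bi-Lipschitz in $s$.

By Theorem 1, $f$ is continuous at almost every budget. Thus, for almost every $s$,
\[\nabla_pE(p,s)=f(p,E(p,s))\quad\mbox{for almost every }p.\]
For such $s$ and any $e$, Fubini's theorem shows that $t\mapsto E(p+te,s)$ is a compensated path for almost every $p\in U$. By continuity,
\[E(q,s)=T_{pq}(E(p,s))\quad\mbox{for all }p,q,s.\]
In particular, $T_{p\bar p}$ is the inverse of $E(p,\cdot)$.

Let $x=f(p,m)$ and $s=T_{p\bar p}(m)$. By (\ref{support}), $q\cdot x\ge E(q,s)$ for all $q$, with equality at $q=p$. Hence $u_{f,\bar p}(x)=s$. Extend $T_{q\bar p}$ continuously by $T_{q\bar p}(0)=0$. If $p\cdot y\le m$, then $u_{f,\bar p}(y)\le T_{p\bar p}(p\cdot y)\le s$, and the last inequality is strict if $p\cdot y<m$. Thus $u_{f,\bar p}$ rationalizes $f$, and it is strongly regular by Lemma 1. As an infimum of continuous, quasi-concave, nondecreasing functions, it is upper semi-continuous, quasi-concave, and nondecreasing.

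Finally, let $y$ be any maximizer at $(p,m)$. Then $q\cdot y\ge E(q,s)$ for all $q$, and $p\cdot y=m$. By (\ref{shephard}), $y\in F(p,m)$. If $f$ is continuous at $(p,m)$, then $y=f(p,m)$. This proves Step 7 and the theorem. $\blacksquare$

\subsection{Proof of Theorem 3}
Let $E_1(p,s)$, $s\in J_1$, and $E_2(p,\sigma)$, $\sigma\in J_2$, be the functions that Lemma 2 gives for $u$ and $u'$. Fix $p,q$, and put $p(t)=(1-t)p+tq$. Let $\gamma_1(z,s)$ and $\gamma_2(z,\sigma)$ be the envelopes of $t\mapsto E_1(p(t),s)$ and $t\mapsto E_2(p(t),\sigma)$.

By $1/2$-regularity and Fact 1, for every compact subinterval of $J_i$ there is $\kappa>0$ such that, on this subinterval,
\begin{equation}\label{apart}
\gamma_i(z,s')-\gamma_i(z,s)\ge\kappa(s'-s)^2\qquad(s<s',\ z\in\R).
\end{equation}
At the two ends of $J_i$, the function $E_i(p(t),\cdot)$ tends to $0$ and to $\infty$ uniformly in $t$. Hence $\gamma_1(z,\cdot)$ and $\gamma_2(z,\cdot)$ have the same range, and
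\[\gamma_1(z,\Theta(z,\sigma))=\gamma_2(z,\sigma)\]
defines a continuous function $\Theta$ that is increasing in $\sigma$.

\head{Step 1}. If $\gamma_1(z,s)=\gamma_2(z,\sigma)$, then $|\gamma_1(z+h,s)-\gamma_2(z+h,\sigma)|\le h^2$ for all $h$.

\head{Proof of Step 1}. The strictly concave functions
\[\varphi_1(t)=E_1(p(t),s)-\tfrac12(t-z)^2,\qquad\varphi_2(t)=E_2(p(t),\sigma)-\tfrac12(t-z)^2\]
have the same maximum. Suppose that their maximizers $t_1,t_2$ differ. Then $\varphi_1-\varphi_2$ is positive at $t_1$ and negative at $t_2$, so it vanishes at some $t$ strictly between them. At this $t$, the two expenditure functions give the same budget. By (\ref{shephard}), $\varphi_1$ and $\varphi_2$ have a common supergradient at $t$. It must have the sign of $t_1-t$ and also that of $t_2-t$, which is impossible. Hence $t_1=t_2$, and the two envelopes have the same slope at $z$. Their slopes are $1$-Lipschitz, and the claim follows. $\blacksquare$

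\head{Step 2}. $\Theta$ does not depend on $z$.

\head{Proof of Step 2}. By Step 1 and (\ref{apart}), locally $\kappa|\Theta(z+h,\sigma)-\Theta(z,\sigma)|^2\le h^2$. Thus $\Theta$ is locally Lipschitz in $z$. By continuity, it suffices to show that $\partial\Theta/\partial z=0$ almost everywhere.

Suppose not. By Fubini's theorem, there are $z$ and a set $\Sigma\subset J_2$ of positive measure such that $\partial\Theta(z,\sigma)/\partial z$ exists and is nonzero for $\sigma\in\Sigma$. Because $\Theta(z,\cdot)$ is monotone, we may assume that it has a finite derivative at each point of $\Sigma$.

Let $\sigma\in\Sigma$, let $\sigma'$ be close to $\sigma$, and put $s'=\Theta(z,\sigma')$. Then $s'-\Theta(z,\sigma)=O(|\sigma'-\sigma|)$. Because the derivative in $z$ is nonzero, the intermediate value theorem gives $h=O(|\sigma'-\sigma|)$ with $\Theta(z+h,\sigma)=s'$. The curves $\gamma_1(\cdot,s')$ and $\gamma_2(\cdot,\sigma)$ therefore meet at $z+h$. By Step 1,
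\begin{equation}\label{close}
|\gamma_2(z,\sigma')-\gamma_2(z,\sigma)|=|\gamma_1(z,s')-\gamma_2(z,\sigma)|\le h^2\le C(\sigma'-\sigma)^2.
\end{equation}
Replacing $\Sigma$ with a subset of positive measure, we may assume that $C$ and the admissible size of $|\sigma'-\sigma|$ do not depend on $\sigma\in\Sigma$.

Let $\sigma_0\in\Sigma$ be a density point of $\Sigma$, and fix $N$. For small $\delta>0$, each of the $N$ equal subintervals of $[\sigma_0,\sigma_0+\delta]$ meets $\Sigma$. By (\ref{close}), $\gamma_2(z,\cdot)$ increases by at most $2C(\delta/N)^2$ on each of them. By (\ref{apart}),
\[\kappa\delta^2\le\gamma_2(z,\sigma_0+\delta)-\gamma_2(z,\sigma_0)\le2C\delta^2/N.\]
This is false for large $N$. $\blacksquare$

\gap
Suppose that $E_1(p,s)=E_2(p,\sigma)$. By Fact 1, $\Theta(z,\sigma)=s$ for $z$ near $-\infty$. By Step 2, the same holds for $z$ near $+\infty$, and so $E_1(q,s)=E_2(q,\sigma)$. Since $q$ is arbitrary, there is an increasing bijection $\chi:J_1\to J_2$ such that $E_1(\cdot,s)=E_2(\cdot,\chi(s))$. Hence $u'=\chi\circ u$ on the range of $f$.

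Suppose now that $u$ and $u'$ are upper semi-continuous, quasi-concave, and nondecreasing. For $s\in J_1$, the set $\{u\ge s\}$ is closed, convex, and closed under adding nonnegative vectors. Its minimum cost at prices $p$ is $E_1(p,s)$. By the separation theorem,
\[\{u\ge s\}=\{x\in\Omega\mid p\cdot x\ge E_1(p,s)\mbox{ for all }p\in\R^n_{++}\}=\{u'\ge\chi(s)\}.\]
Monotonicity and upper semi-continuity give $u(0)=\inf J_1$. Thus $u$ takes its values in $J_1\cup\{\inf J_1\}$, and similarly for $u'$. Hence $u$ and $u'$ represent the same order. $\blacksquare$

\subsection{Proof of Theorem 4}
Let $v$ and $E$ belong to the $\alpha$-regular utility function. Uniqueness of the path follows from Lemma 2.

Let $\succsim$ be any weak order that rationalizes $f$. If $y\succsim x$, then $p\cdot y\ge m$. Hence $E^x$ is positive and concave, and $E^x(p)=m$. If $w>E^x(q')$, then $f(q',w)\succsim x$, so $q''\cdot f(q',w)\ge E^x(q'')$ for all $q''$. Letting $w\downarrow E^x(q')$, we find a supergradient of $E^x$ at $q'$ that lies in $F(q',E^x(q'))$. Thus $t\mapsto E^x((1-t)p+tq)$ is a compensated path, and statement 1 follows.

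For statement 2, let $F^k$ be defined from $f^k$. We first claim that if $x^k\in F^k(p^k_0,m^k_0)$ and $(p^k_0,m^k_0,x^k)\to(p_0,m_0,x_0)$ along a subsequence, where $(p_0,m_0)$ is a budget, then $x_0\in F(p_0,m_0)$.

Suppose not. We have $p_0\cdot x_0=m_0$. By (\ref{shephard}) and the continuity of $E$, there are $q_0$ and $s<v(p_0,m_0)$ such that $q_0\cdot x_0<E(q_0,s)$. Let $p(t)=(1-t)p_0+tq_0$ and
\[\varphi(t)=E(p(t),s)-p(t)\cdot x_0.\]
Then $\varphi(0)<0<\varphi(1)$. The ratio $\varphi(t)/t$ must increase somewhere after the last zero of $\varphi$. Hence there is a point $t\in(0,1)$ of differentiability with $0<\varphi(t)<t\dot\varphi(t)$. By (\ref{shephard}), every $y\in F(p(t),E(p(t),s))$ satisfies $p_0\cdot y-m_0=\varphi(t)-t\dot\varphi(t)<0$. Because $F$ has a closed graph, every budget $(q',w')$ near $(p(t),E(p(t),s))$ satisfies
\[p_0\cdot f(q',w')<m_0,\qquad q'\cdot x_0<w'.\]
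Choose such a budget in the dense set. For large $k$ in the subsequence, $p_0^k\cdot f^k(q',w')<m_0^k$ and $q'\cdot x^k<w'$. This contradicts the quasi-monotonicity of the graph of $F^k$, and the claim is proved.

By Walras' law, the paths $c^k$ are uniformly Lipschitz, bounded, and bounded away from zero. They are concave by Lemma 1. Thus every subsequence has a further subsequence that converges uniformly, with derivatives converging almost everywhere. By the claim, the limit is a compensated path of $f$ from $p$ to $q$ with initial value $m$. By statement 1, it equals $c$. Hence $c^k(1)\to c(1)$. $\blacksquare$

\subsection{Proof of Corollary 1}
Write $u=u_{f,\bar p}$ and $u^k=u_{f^k,\bar p}$. By Theorems 2 and 4, $u^k(f^k(p,m))\to u(f(p,m))$ at every budget. Let $x\in\R^n_{++}$ and $\varepsilon>0$. Choose $x^\pm=f(p^\pm,m^\pm)$ such that $x^-_i<x_i<x^+_i$ for all $i$ and $u(x^+)-u(x^-)<\varepsilon$. There is a neighborhood of $x$ in which every $y$ satisfies $x^-\le y\le x^+$ and, for all large $k$,
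\[f^k(p^-,m^-)\le y\le f^k(p^+,m^+).\]
Because $u$ and $u^k$ are nondecreasing, $|u^k-u|<2\varepsilon$ on this neighborhood for all large $k$. A compact set is covered by finitely many such neighborhoods. $\blacksquare$

\section*{References}
\begin{description}
\item{[1]} Alberti, G., Ambrosio, L.: A geometrical approach to monotone functions in $\R^n$. Math. Z. 230, 259-316 (1999)

\item{[2]} Aubin, J.-P., Cellina, A.: Differential Inclusions. Springer, Berlin (1984)

\item{[3]} Beck, A.: Uniqueness of flow solutions of differential equations. In: Recent Advances in Topological Dynamics, Lecture Notes in Mathematics 318. Springer, Berlin (1973)

\item{[4]} Berger, M. S., Meyers, N. G.: On a system of nonlinear partial differential equations arising in mathematical economics. Bull. Amer. Math. Soc. 72, 954-958 (1966)

\item{[5]} Crouzeix, J.-P., Eberhard, A., Ralph, D.: (Convex) level sets integration. J. Optim. Theory Appl. 171, 865-886 (2016)

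\item{[6]} De Pascale, L., Pegon, P.: The quasi-convex Rockafellar theorem. arXiv:2610.20542 (2026)

\item{[7]} Hosoya, Y.: The relationship between revealed preference and the Slutsky matrix. J. Math. Econ. 70, 127-146 (2017)

\item{[8]} Hosoya, Y.: Recoverability revisited. J. Math. Econ. 90, 31-41 (2020)

\item{[9]} Hosoya, Y.: Non-smooth integrability theory. arXiv:2203.04770 (2022)

\item{[10]} Houthakker, H. S.: Revealed preference and the utility function. Economica 17, 159-174 (1950)

\item{[11]} Hurwicz, L., Uzawa, H.: On the integrability of demand functions. In: Chipman, J. S., Hurwicz, L., Richter, M. K., Sonnenschein, H. F. (Eds.) Preferences, Utility and Demand, pp.114-148. Harcourt Brace Jovanovich, New York (1971)

\item{[12]} Kihlstrom, R., Mas-Colell, A., Sonnenschein, H.: The demand theory of the weak axiom of revealed preference. Econometrica 44, 971-978 (1976)

\item{[13]} Mas-Colell, A.: The recoverability of consumers' preferences from market demand behavior. Econometrica 45, 1409-1430 (1977)

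\item{[14]} Mas-Colell, A.: On revealed preference analysis. Rev. Econ. Stud. 45, 121-131 (1978)

\item{[15]} Mignot, F.: Contr\^ole dans les in\'equations variationelles elliptiques. J. Funct. Anal. 22, 130-185 (1976)

\item{[16]} Minty, G. J.: Monotone (nonlinear) operators in Hilbert space. Duke Math. J. 29, 341-346 (1962)

\item{[17]} Rader, T.: Nice demand functions. Econometrica 41, 913-935 (1973)

\item{[18]} Reny, P. J.: A characterization of rationalizable consumer behavior. Econometrica 83, 175-192 (2015)

\item{[19]} Richter, M. K.: Revealed preference theory. Econometrica 34, 635-645 (1966)

\item{[20]} Rockafellar, R. T.: Convex Analysis. Princeton University Press, Princeton (1970)

\item{[21]} Shafer, W. J.: Revealed preference cycles and the Slutsky matrix. J. Econ. Theory 16, 293-309 (1977)

\item{[22]} Vittone, D.: Lipschitz graphs and currents in Heisenberg groups. Forum Math. Sigma 10, e6 (2022). arXiv:2007.14286
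\end{description}

\end{document}
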